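\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Lax representations of tetrahedron and 3D reflection maps]
{Linearity from integrability in three dimensions:\\ Lax representations of tetrahedron and 3D reflection maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We prove that every nondegenerate birational solution to the Zamolodchikov tetrahedron equation, with any number $d$ of components, comes from a local Yang--Baxter equation for matrices.
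Nondegeneracy is a condition on first and second derivatives at one point; no ansatz, symmetry or group action is assumed.
The Lax matrices are constructed from the map and determine it up to finitely many choices.
Apart from a commuting twist and an affine term, they act on three neighboring summands of a direct sum, each of dimension at most $d^2$.
For involutive and symmetric bulk maps, we also prove that every nondegenerate involutive solution to the 3D reflection equation comes from a local reflection equation for matrices.

\tableofcontents

\section{Introduction}\label{sec 1}
Yang--Baxter maps \cite{Dri92,Ves07} enter integrable dynamics through their \textit{Lax representations}, in which the map becomes the rule for exchanging two factors of a matrix product.
Suris and Veselov \cite{SV03}, following an argument for quad-equations \cite{BS02,Nij02}, observed that the Lax matrix can be read off from the map, provided that the map is already written in terms of a linear or projective action.

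In three dimensions, the conditions for bulk and boundary integrability are the tetrahedron equation \cite{Zam80} and the 3D reflection equation \cite{IK97}.
The standard source of \textit{tetrahedron maps} is the local Yang--Baxter equation \cite{MN89}, especially in Korepanov's form, where each Lax matrix acts on two neighboring summands of a direct sum \cite{Kor95,KKS98,Ser98}.
Lusztig's transition map \cite{Lus94} and the electrical star-triangle map arise in this way.
On the boundary, \textit{3D reflection maps} were obtained from factorizations in classical groups \cite{KO12,KO13}, and Yoneyama \cite{Yon21} produced them from tetrahedron maps by folding.
These constructions start from a matrix or from a known map, and so does the later work on Lax representations \cite{IKR23,KR22}.
They leave open whether the equations have nonlinear solutions of an altogether different kind.
The classification results \cite{ABS12,PS15,TW07} address this question for particular classes of lattice equations with a scalar unknown.

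In this paper, we show that under a nondegeneracy condition there are no solutions of a different kind, whatever the number of components.
Let $\R:(a,b,c)\mapsto(a',b',c')$ be a birational tetrahedron map on a variety of dimension $d$.
We assume that $\partial a'/\partial a$ and $\partial c'/\partial c$ are invertible and that one mixed second derivative of $c'$ has no kernel.
From $\R$ alone we construct matrices satisfying
\[
\Lambda_{j+1}(c)\Lambda_j(b)\Lambda_{j+1}(a)=\Lambda_j(a')\Lambda_{j+1}(b')\Lambda_j(c'),
\]
and this equation determines $\R$ up to finitely many choices (Theorem \ref{finite thm}).
The main result, Theorem \ref{main thm}, says that the matrices can be taken translation covariant and of direct-sum form, with blocks of size at most $d^2$.
Thus the tetrahedron equation forces a linear problem of the kind familiar from the discrete KP equations.
Theorem \ref{bd thm} gives a matrix Lax representation for every nondegenerate 3D reflection map, whether or not it was obtained by folding.

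Two ideas are combined in the proof.
The first is that of \cite{SV03}: three components of the tetrahedron equation form a local Yang--Baxter equation for certain nonlinear maps (see also \cite{DM15}).
The second is the classical principle that the motions preserving a nondegenerate two-point function depend on finitely many parameters.
The link between them is that the last component of the tetrahedron equation supplies such a function.
The components of its Killing fields span a space whose dimension grows only linearly with the number of sites, and the Lax matrices act on this space.

Our results have the following limits.
Nondegeneracy excludes linear maps and maps with $c'=c$, and we do not treat multivalued maps.
The direct-sum form contains a commuting twist and an affine term, and we do not know when they can be removed.
On the boundary we assume involutivity and symmetry, as in \cite{Yon21}, and we obtain finite Lax matrices but no direct-sum form.

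Section \ref{sec 2} treats tetrahedron maps and Section \ref{sec 3} treats 3D reflection maps.
Examples are collected in Section \ref{sec 4}.
A lemma in linear algebra is proved in Appendix \ref{app}.

\section{Linearization of tetrahedron map}\label{sec 2}
\subsection{Notation}
Let $X$ be an irreducible complex variety of dimension $d\geq1$.
All maps and vector fields are rational, and \textit{general} means outside a proper Zariski closed subset.
A self-map $g$ is dominant exactly when $dg$ is invertible at a general point, and then a vector field $\xi$ has the pullback $g^*\xi=(dg)^{-1}\,\xi\circ g$.
For a function $\gamma$ of several arguments, $\gamma_i$ is the differential in the $i$-th argument.
A tangent vector in some of the arguments \textit{annihilates} a function if the derivative along it vanishes identically in the other arguments.

\subsection{Tetrahedron equation}
\begin{definition}
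A birational map $\R:X^3\dashrightarrow X^3$ is a \textit{tetrahedron map} if
\begin{align}
\R_{123}\R_{145}\R_{246}\R_{356}=\R_{356}\R_{246}\R_{145}\R_{123}
\label{te}
\end{align}
on $X^6$, where $\R_{ijk}$ acts on the factors $i,j,k$.
\end{definition}

We write $\R(a,b,c)=(a',b',c')$ and $c'=\gamma(a,b,c)$.
If $\gamma_3$ is invertible, then $(a,b,c')$ are local coordinates.
For $u\in T_aX$ and $v\in T_bX$ we then put
\begin{align}
\Omega(u,v)
=\partial_v(\gamma_1u)\big|_{a,c'}
=\gamma_3\,\partial_u(\gamma_3^{-1}\gamma_2v)\big|_{b,c}
\ \in T_{c'}X,
\label{omega}
\end{align}
where the subscripts list the variables held fixed.
In local coordinates, both expressions equal $\gamma_{12}(u,v)-\gamma_{13}(u,\gamma_3^{-1}\gamma_2v)$.

\begin{definition}\label{nd def}
A tetrahedron map is \textit{nondegenerate} if the following hold at one point, and hence at a general point, of $X^3$:
\begin{enumerate}[(1)]
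\item $\partial a'/\partial a$ and $\partial c'/\partial c$ are invertible;
\item $\Omega(u,\cdot)=0$ implies $u=0$, and $\Omega(\cdot,v)=0$ implies $v=0$.
\end{enumerate}
\end{definition}

The form $\Omega$ vanishes identically exactly when the map $\gamma(a,b,\cdot)$ locally factors as $f(a)\circ g(b)$, as it does for linear $\R$.
So the second condition asks that $\R$ be nonlinear in every direction.
From now on $\R$ is nondegenerate.
By (\ref{omega}), no nonzero tangent vector at a general $a$, or at a general $b$, annihilates $\gamma$.

\begin{definition}
The \textit{Lax maps} $\phi(a),\psi(a):X^2\dashrightarrow X^2$ are given by
\[
\phi(a)(b,c)=(c',b'),\qquad \psi(a')(c',b')=(b,c).
\]
On a product of copies of $X$, called \textit{sites}, $\phi_j(a)$ and $\psi_j(a)$ act on the sites $j,j+1$.
For $p=(p_0,\dots,p_n)$ and $r=(r_0,\dots,r_n)$ we define the \textit{pairing}
\begin{align}
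\Gamma_n(p,r,x)=\gamma\bigl(p_0,r_0,\gamma(p_1,r_1,\cdots\gamma(p_n,r_n,x)\cdots)\bigr).
\end{align}
\end{definition}

\begin{lemma}\label{pair lemma}
No nonzero tangent vector at a general $r\in X^2$, or at a general $p\in X^2$, annihilates $\Gamma_1$.
\end{lemma}
\begin{proof}
Put $z=\gamma(p_1,r_1,x)$.
If $\delta r$ annihilates $\Gamma_1$, then
\[
(\gamma_3^{-1}\gamma_2)(p_0,r_0,z)\,\delta r_0+\gamma_2(p_1,r_1,x)\,\delta r_1=0.
\]
Differentiation in $p_0$ gives $\Omega(\cdot,\delta r_0)=0$, so $\delta r_0=0$.
Then $\delta r_1$ annihilates $\gamma$ and vanishes.
If $\delta p$ annihilates $\Gamma_1$, then
\[
(\gamma_3^{-1}\gamma_1)(p_0,r_0,z)\,\delta p_0+\gamma_1(p_1,r_1,x)\,\delta p_1=0.
\]
Differentiation in $r_1$ at fixed $z$ gives $\Omega(\delta p_1,\cdot)=0$.
So $\delta p_1=0$, and then $\delta p_0=0$.
\end{proof}

\begin{lemma}\label{lax lemma}
For general $a$, the maps $\phi(a)$ and $\psi(a)$ are dominant. Moreover,
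\begin{align}
\phi_{j+1}(a)\phi_j(b)\phi_{j+1}(c)&=\phi_j(c')\phi_{j+1}(b')\phi_j(a'),
\label{nonlinear lyb}\\
\Gamma_n(\psi_j(a)p,r,x)&=\Gamma_n(p,\phi_j(a)r,x)\qquad(0\leq j<n).
\label{adjoint}
\end{align}
\end{lemma}
\begin{proof}
Apply (\ref{te}) to $(x_1,\dots,x_6)$.
With $(x_1,x_2,x_3)=(a,b,c)$, the components $6,5,4$ of the two sides give (\ref{nonlinear lyb}).

Next let $(x_1',x_2',x_3')=\R(x_1,x_2,x_3)$.
The sixth component of (\ref{te}) reads
\[
\Gamma_1\bigl((x_2,x_3),(x_4,x_5),x_6\bigr)=\Gamma_1\bigl((x_3',x_2'),\phi(x_1')(x_4,x_5),x_6\bigr).
\]
Since $(x_2,x_3)=\psi(x_1')(x_3',x_2')$, this is (\ref{adjoint}) for $n=1$.
The general case follows by composition.

The map $\psi(a)$ is dominant because $(a',b,c)$ are local coordinates.
By (\ref{adjoint}), a vector in the kernel of $d\phi(a)$ at a general $r$ annihilates $\Gamma_1$.
Hence it is zero by Lemma \ref{pair lemma}.
\end{proof}

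We fix a smooth dense open set $X^\circ\subset X$ such that, for $a\in X^\circ$, the maps $\phi(a),\psi(a)$ are defined and dominant, $\gamma_3(a,\cdot,\cdot)$ is generically invertible, and (\ref{adjoint}) holds for $n=1$, hence for all $n$.
Parameters of Lax maps are taken in $X^\circ$, and we fix one point $a_0\in X^\circ$.

\subsection{Killing fields}
\begin{definition}
A vector field $\xi$ on $X^{n+1}$ is a \textit{Killing field} if there is a vector field $\xi^\vee$ on $X^{n+1}$ such that
\begin{align}
d_r\Gamma_n(\xi(r))=d_p\Gamma_n(\xi^\vee(p))
\label{killing}
\end{align}
identically in $(p,r,x)$.
We denote the space of Killing fields by $\g_n$, and the component of $\xi$ at the site $k$ by $\xi^k$.
\end{definition}

\begin{lemma}\label{killing lemma}
\begin{enumerate}[\rm(1)]
\item A Killing field remains Killing when it is extended by zero to a new site at either end.
\item The space $\g_n$ is stable under $\phi_j(a)^*$.
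\item For $u\in T_aX$, the field $\xi_{a,u}=(d\phi(a))^{-1}\partial_u\phi(a)$ belongs to $\g_1$.
\item The space $\g_1$ is finite dimensional, and contains a field $\eta_{a,u}$ with $\phi(a)^*\eta_{a,u}=\xi_{a,u}$, that is, $\eta_{a,u}\circ\phi(a)=\partial_u\phi(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the chain rule.
For (2), abbreviate $\phi=\phi_j(a)$ and $\psi=\psi_j(a)$.
By (\ref{adjoint}) and (\ref{killing}), at the point $(\psi p,r,x)$ we have
\[
d_r\Gamma_n(\phi^*\xi)=d_p\Gamma_n\bigl(d\psi\,\xi^\vee(p)\bigr).
\]
Averaging $d\psi\,\xi^\vee$ over the finite general fibers of $\psi$ gives a rational field $(\phi^*\xi)^\vee$.
For (3), differentiate (\ref{adjoint}) in $a$.
This gives the same identity with $\xi_{a,u}$ on the left and $\partial_u\psi(a)p$ on the right, and we average again.

By Lemma \ref{pair lemma}, the functions $\Gamma_1(p^{(i)},\cdot,\cdot)$ for $2d$ general points $p^{(i)}$ have no common annihilating vector at a general $r$.
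On any finite dimensional space of pairs $(\xi,\xi^\vee)$, the field $\xi$ is therefore determined by the vectors $\xi^\vee(p^{(i)})$.
Hence $\dim\g_1\leq4d^2$.
The injective map $\phi(a)^*$ is then bijective on $\g_1$, which proves (4).
\end{proof}

We now retain only the component at the site $0$.
Put
\[
F_n=\{\xi^0\mid\xi\in\g_n\},\qquad W=\bigcup_{n\geq0}F_n .
\]
The elements of $W$ are functions $w(r_0,r_1,\dots)$ with values in $T_{r_0}X$.
Let $W_k$ consist of those that do not depend on $r_l$ for any $l>k$.
Everything below rests on the following estimate.

\begin{lemma}\label{key lemma}
We have $\dim F_n\leq d+(n+1)d^2$ and $\dim W_0\leq d+2d^2$.
\end{lemma}
\begin{proof}
Write $\Gamma_n=\gamma(p_0,r_0,z)$, where $z$ depends on neither $p_0$ nor $r_0$.
Multiplying (\ref{killing}) by $\gamma_3^{-1}$, we get
\[
\gamma_3^{-1}\gamma_2\,\xi^0+d_rz(\xi)=\gamma_3^{-1}\gamma_1\,\xi^{\vee0}+d_pz(\xi^\vee).
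\]
Choose local coordinates and differentiate in $p_0$ along a constant vector $u$.
The term $d_rz(\xi)$ disappears, and (\ref{omega}) gives
\begin{align}
\gamma_3^{-1}\Omega(u,\xi^0)=\partial_u\bigl(\gamma_3^{-1}\gamma_1\,\xi^{\vee0}\bigr)+d_pz(\partial_u\xi^\vee).
\label{key eq}
\end{align}
Consider a finite dimensional space of pairs $(\xi,\xi^\vee)$ and fix a general $p$.
The right side of (\ref{key eq}) is a linear function of $\xi^{\vee0}(p)$ and $\partial_{p_0}\xi^\vee(p)$, which make up $d+(n+1)d^2$ numbers.
If they vanish, then $\Omega(\cdot,\xi^0)=0$ for general $(r,x)$, so $\xi^0=0$.
This proves the first bound.

If every $\xi^0$ in the chosen space depends on $r_0$ alone, fix general values of all the other variables.
As a function of $r_0$, the right side of (\ref{key eq}) is then determined by $\xi^{\vee0}$, $\partial_{p_0}\xi^{\vee0}$ and the linear map $u\mapsto d_pz(\partial_u\xi^\vee)$.
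These make up $d+2d^2$ numbers, whatever $n$ is.
\end{proof}

The space $W$ is nevertheless large enough to give coordinates.

\begin{lemma}\label{sep lemma}
Fix a general $a$.
If a vector $(0,\delta r_1,\dots,\delta r_n)$ at a general point annihilates the functions
\begin{align}
\eta^0_{a,u}\circ\phi_1(a_0)\circ\cdots\circ\phi_{l-1}(a_0)\qquad(u\in T_aX,\ 1\leq l\leq n),
\label{sep fn}
\end{align}
then it is zero.
\end{lemma}
\begin{proof}
We have $\eta^0_{a,u}(c',b')=\gamma_1(a,b,c)u$.
Differentiating in $b$ at fixed $a,c'$ gives
\[
d_{b'}\eta^0_{a,u}\Bigl(\frac{\partial b'}{\partial b}\Big|_{a,c'}v\Bigr)=\Omega(u,v).
\]
For $v\neq0$ the right side is nonzero for some $u$.
Hence $\partial b'/\partial b|_{a,c'}$ is invertible, and the maps $d_{b'}\eta^0_{a,u}$ have no common kernel.
This gives $\delta r_1=0$.
The $l$-th function in (\ref{sep fn}) is
\[
\eta^0_{a,u}\bigl(r_0,\gamma(a_0,r_1,\cdots\gamma(a_0,r_{l-1},r_l)\cdots)\bigr).
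\]
Since $\gamma_3$ is invertible, $\delta r_1=\dots=\delta r_{l-1}=0$ implies $\delta r_l=0$.
\end{proof}

\subsection{Lax representation}
\begin{definition}
A \textit{Lax representation} of $\R$ is a family of invertible linear operators $\Lambda_j(a)$, with entries rational in $a$, such that $\Lambda_j(a)$ and $\Lambda_k(b)$ commute for $|j-k|\geq2$ and
\begin{align}
\Lambda_{j+1}(c)\Lambda_j(b)\Lambda_{j+1}(a)=\Lambda_j(a')\Lambda_{j+1}(b')\Lambda_j(c').
\label{lyb}
\end{align}
It is \textit{strong} if the left side, as a function of $(a,b,c)$, has injective differential at a general point.
\end{definition}

Since $\R$ is birational, strength means that for general $(a,b,c)$ the equation (\ref{lyb}) has only finitely many solutions $(a',b',c')$.

For $j\geq1$, the component of $\phi_j(a)^*\xi$ at the site $0$ is $\xi^0\circ\phi_j(a)$.
So we may define operators on $W$ by
\begin{align}
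\Lambda_j(a)w=w\circ\phi_j(a)\qquad(j\geq1).
\end{align}
We also need a shift.
Move a Killing field to the sites $1,2,\dots$, extend it by zero to the site $0$, and pull it back by $\phi_0(a_0)$.
On the components at the site $0$, this induces the operator
\begin{align}
(Sw)(r_0,r_1,r_2,\dots)=\Theta(r_0,r_1)\,w(\hat r_1,r_2,r_3,\dots).
\label{shift}
\end{align}
Here $(\hat r_0,\hat r_1)=\phi(a_0)(r_0,r_1)$, and $\Theta$ is the upper right block of $(d\phi(a_0))^{-1}$.
The upper right block of $d\phi(a_0)$ is $\gamma_3$.
It is invertible, hence so is $\Theta$.

\begin{lemma}\label{W lemma}
Let $j,k\geq1$.
\begin{enumerate}[\rm(1)]
\item The operator $S$ is injective, $SF_n\subset F_{n+1}$, and $S\Lambda_j(a)=\Lambda_{j+1}(a)S$.
Also $SW_{k-1}\subset W_k$, and the induced map $W_k/W_{k-1}\to W_{k+1}/W_k$ is injective.
\item The sequence $\dim W_k/W_{k-1}$ is nondecreasing and bounded by $d^2$.
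\item The operator $\Lambda_j(a)$ is the identity on $W_{j-1}$ and is bijective on $W_k$ for $k>j$.
It induces an injective map $W_j/W_{j-1}\to W_{j+1}/W_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is read off from (\ref{shift}): if $w$ depends on its argument $r_k$ with $k\geq1$, then $Sw$ depends on $r_{k+1}$.
It shows that the sequence in (2) is nondecreasing.
Suppose that $w_1,\dots,w_\nu\in W_k\cap F_n$ are independent modulo $W_{k-1}$.
Then the $S^iw_l$ with $0\leq i\leq t$ are independent elements of $F_{n+t}$.
By Lemma \ref{key lemma}, $\nu(t+1)\leq d+(n+t+1)d^2$ for all $t$, so $\nu\leq d^2$.

Thus each $W_k$ is finite dimensional.
For $k>j$, the injective operator $\Lambda_j(a)$ preserves $W_k$ and so is bijective on it.
If $w\in W_j$ depends on $r_j$, then $\Lambda_j(a)w=w(r_0,\dots,r_{j-1},\gamma(a,r_j,r_{j+1}))$ depends on $r_{j+1}$.
\end{proof}

\begin{theorem}\label{finite thm}
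Let $\R$ be a nondegenerate tetrahedron map and $n\geq3$.
Then $\dim W_n\leq d+(n+2)d^2$, and the matrices $\Lambda_1(a),\dots,\Lambda_{n-1}(a)$ on $W_n$ form a strong Lax representation of $\R$.
\end{theorem}
\begin{proof}
The bound follows from Lemmas \ref{key lemma} and \ref{W lemma}.
The entries of $\Lambda_j(a)$ are rational in $a$, since they are found by evaluating the functions $w\circ\phi_j(a)$ at finitely many general points.
Composition with maps reverses the order of products, so (\ref{nonlinear lyb}) gives (\ref{lyb}).
The commutation relations are clear.

Put $g=\phi_{j+1}(a)\phi_j(b)\phi_{j+1}(c)$.
Suppose that a vector $(\delta a,\delta b,\delta c)$ at a general point annihilates $w\circ g$ for all $w\in W_n$.
The functions (\ref{sep fn}) lie in $W_n$, and $g$ is dominant and fixes $r_0$.
So the vector annihilates $g$ by Lemma \ref{sep lemma}.
The component of $g(r)$ at the site $j$ is $\Gamma_1((b,c),(r_j,r_{j+1}),r_{j+2})$, and Lemma \ref{pair lemma} gives $\delta b=\delta c=0$.
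Then $\delta a$ annihilates $\phi(a)$, hence $\gamma$, so $\delta a=0$.
\end{proof}

It remains to find the shape of these matrices.

\begin{definition}\label{ds def}
Operators $\Lambda_j(a)$ $(j\in\Z)$ on a vector space $V$ have \textit{direct-sum form of rank $m$} if there are a decomposition
\[
V=C\oplus\bigoplus_{k\in\Z}I_k,\qquad \dim C<\infty,\quad\dim I_k=m,
\]
an automorphism $S$ of $V$, and operators $Z_j(a)$ with the properties below.
We write $V_{\leq k}=C\oplus\bigoplus_{l\leq k}I_l$ and $V_{\geq k}=C\oplus\bigoplus_{l\geq k}I_l$.
\begin{enumerate}[(D1)]
\item $SC=C$, $SI_k=I_{k+1}$, $S\Lambda_j(a)=\Lambda_{j+1}(a)S$ and $SZ_j(a)=Z_{j+1}(a)S$.
\item $\Lambda_j(a)-1$ vanishes on $V_{\leq j-2}$ and takes values in $V_{\geq j-1}$.
\item $\Lambda_j(a)-Z_j(a)$ vanishes on $V_{\geq j+2}$ and takes values in $V_{\leq j+1}$.
\item The $Z_j(a)$ generate a finite dimensional commutative algebra and commute with all $\Lambda_k(b)$.
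They are the identity on $C$ and map $I_k$ into $C\oplus I_{k-1}\oplus I_k\oplus I_{k+1}$.
\end{enumerate}
\end{definition}

We call $Z_j(a)$ the \textit{twist}.
If it is trivial and $C=0$, the definition says that
\begin{align}
\Lambda_j(a)=\mathrm{diag}(\dots,1,1,L(a),1,1,\dots),\qquad L(a)\in GL(I_{j-1}\oplus I_j\oplus I_{j+1}),
\label{block}
\end{align}
with the same $3\times3$ block matrix $L(a)$ for all $j$.
This is Korepanov's form with three summands in place of two.
The summand $C$ accounts for an inhomogeneous term in the linear problem.

\begin{lemma}\label{normal lemma}
Let $M$ be a vector space with an increasing filtration $(M_k)_{k\in\Z}$ and automorphisms $S$ and $\Lambda_j(a)$ $(j\in\Z,\ a\in X^\circ)$.
Assume the following.
\begin{enumerate}[\rm(M1)]
\item $M=\bigcup_kM_k$ and $SM_k=M_{k+1}$.
The space $Q_k=M_k/M_{k-1}$ has finite dimension $m$, and $C=\bigcap_kM_k$ is finite dimensional.
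\item $S\Lambda_j(a)=\Lambda_{j+1}(a)S$, and $\Lambda_j(a)$ commutes with $\Lambda_k(b)$ for $|j-k|\geq2$.
\item $\Lambda_j(a)$ is the identity on $M_{j-1}$, preserves $M_k$ for $k>j$, and induces a bijection $Q_j\to Q_{j+1}$.
\end{enumerate}
Then the $\Lambda_j(a)$ have direct-sum form of rank $m$ on the invariant subspace
\[
V=C+\sum_{j,a}(\Lambda_j(a)-1)M,
\]
and $V+M_k=M$ for every $k$.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{theorem}\label{main thm}
Every nondegenerate tetrahedron map on a variety of dimension $d$ has a strong Lax representation in direct-sum form, of rank $m\leq d^2$ and with $\dim C\leq d+2d^2$.
\end{theorem}
\begin{proof}
Let $M\supset W$ be the direct limit of $W\xrightarrow{S}W\xrightarrow{S}\cdots$, so that $S$ is invertible on $M$.
For $j,k\in\Z$ and $v\in M$, put
\[
M_k=\bigcup_{t\gg0}S^{-t}W_{k+t},\qquad \Lambda_j(a)v=S^{-t}\Lambda_{j+t}(a)S^tv\quad(t\gg0).
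\]
By Lemma \ref{W lemma}, these are well defined, and $\dim Q_k$ is the limit $m\leq d^2$ of $\dim W_l/W_{l-1}$.
An element of $W_k\setminus W_{k-1}$ with $k\geq1$ does not lie in $M_{k-1}$, so $C\cap W\subset W_0$.
Any finite dimensional subspace of $C$ is carried into $W$ by a power of $S$.
Hence $\dim C\leq\dim W_0\leq d+2d^2$.
This gives (M1), and (M2) is clear.
In (M3), the map $Q_j\to Q_{j+1}$ is injective by Lemma \ref{W lemma}, and so it is bijective.

Lemma \ref{normal lemma} now gives a Lax representation in direct-sum form on $V$.
The operator $\Lambda_2(c)\Lambda_1(b)\Lambda_2(a)$ is the identity on $M_0$, and $V+M_0=M$.
If its derivative along some vector vanishes on $V$, it therefore vanishes on $M$, and in particular on $W_3$.
The vector is then zero by Theorem \ref{finite thm}.
\end{proof}

\begin{remark}
When the twist is trivial, the operators $\Lambda_j(a)^{-1}\partial_u\Lambda_j(a)$ have finite rank.
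If the Lie algebra they generate acts irreducibly on $V/C$, then by the classification of Baranov and Strade \cite{BS02b} its derived algebra is a finitary special linear, orthogonal or symplectic algebra.
This matches the three familiar types of discrete KP equations.
\end{remark}

\section{Linearization of 3D reflection map}\label{sec 3}
\subsection{3D reflection equation}
In this section $\R$ is a nondegenerate tetrahedron map which is \textit{involutive}, $\R^2=\mathrm{id}$, and \textit{symmetric}, $\R(c,b,a)=(c',b',a')$.
The boundary variables lie in an irreducible variety $Y$, which may differ from $X$.

\begin{definition}
A birational involution $\J$ of $Y\times X\times Y\times X$ is a \textit{3D reflection map} if
\begin{align}
\R_{489}\J_{3579}\R_{269}\R_{258}\J_{1678}\J_{1234}\R_{456}
=\R_{456}\J_{1234}\J_{1678}\R_{258}\R_{269}\J_{3579}\R_{489},
\label{tre}
\end{align}
where the spaces $1,3,7$ are $Y$ and the others are $X$.
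Write $\J(y_1,x_2,y_3,x_4)=(y_1',x_2',y_3',x_4')$ and $x_4'=\kappa(y_1,x_2,y_3,x_4)$.
We call $\J$ \textit{nondegenerate} if the following hold at a general point:
\begin{enumerate}[(1)]
\item $\partial y_1'/\partial y_1$ and $\partial x_4'/\partial x_4$ are invertible;
\item for every nonzero $u\in T_{y_1}Y$, the differential of $\kappa_1u$ in $(x_2,y_3)$, at fixed $y_1$ and $x_4'$, is nonzero.
\end{enumerate}
\end{definition}

Let $s_0,s_1,s_2,\dots$ be the Coxeter generators of type $B$, with $s_0s_1$ of order $4$.
We label the letters of a reduced word, $s_0$ by points of $Y$ and the others by points of $X$.
Labels are transported by the moves
\begin{align}
\begin{split}
s_j(a)s_k(b)&=s_k(b)s_j(a)\qquad(|j-k|\geq2),\\
s_j(a)s_k(b)s_j(c)&=s_k(c')s_j(b')s_k(a')\qquad(|j-k|=1,\ j,k\geq1),\\
s_0(y_1)s_1(x_2)s_0(y_3)s_1(x_4)&=s_1(x_4')s_0(y_3')s_1(x_2')s_0(y_1').
\end{split}
\label{moves}
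\end{align}
By involutivity and symmetry, these rules are consistent and are invariant under reversal of words.

\begin{lemma}\label{coh lemma}
The birational map between the labels of two reduced words of the same element does not depend on the chosen sequence of moves.
\end{lemma}
\begin{proof}
We use the following theorem of Tits \cite{Tit81}; see also \cite{GGM15}.
The reduced words of an element of a Coxeter group form a connected graph under the moves.
Its closed paths are generated by backtracks, by squares of moves on disjoint subwords, and by closed paths within a subword that represents the longest element of a finite standard parabolic subgroup of rank three.

Only the subgroups $A_3$ and $B_3$ impose a condition on the labels.
Modulo commutations, the reduced words of their longest elements form a single cycle, of length $8$ and $14$ respectively.
These cycles give (\ref{te}) and (\ref{tre}), as in \cite{KO12}.
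For (\ref{tre}), number the labels $1,\dots,9$ along the word $s_0s_1s_0s_1s_2s_1s_0s_1s_2$.
\end{proof}

Two reduced words of an element that begin with the same letter are connected by moves not involving that letter.
So the label of the initial letter is the same for both.

\subsection{Boundary Lax representation}
Assume that $\J$ is nondegenerate.
Put $c_n=s_n\cdots s_1s_0s_1\cdots s_n$, with labels
\[
r=(r_n,\dots,r_1,r_0,r_{-1},\dots,r_{-n})\in P_n=X^n\times Y\times X^n .
\]
For $0\leq j<n$, the element $s_j$ commutes with $c_n$.
We define self-maps of $P_n$ by
\[
s_j(a)\,c_n(r)=c_n(\Phi_j(a)r)\,s_j(*),\qquad c_n(p)\,s_j(a)=s_j(*)\,c_n(\Psi_j(a)p),
\]
where $*$ is a label that we do not need.
By Lemma \ref{coh lemma}, the $\Phi_j$ satisfy the relations (\ref{moves}).

For $j\geq1$, the map $\Phi_j(a)$ acts on $(r_{j+1},r_j)$ by $\phi(a)$.
It acts on $(r_{-j},r_{-j-1})$ by $\phi(a')$, where $a'$ is the first component of $\R(a,r_{j+1},r_j)$.
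Hence it is dominant for general $a$.
The map $\Phi_0(y_1)$ acts on $(r_1,r_0,r_{-1})$ by $(x_2,y_3,x_4)\mapsto(x_4',y_3',x_2')$.
It is dominant because $\partial y_1'/\partial y_1$ is invertible and $\J$ is involutive.
By reversal of words, the $\Psi_j$ are dominant too.

The reduced word $c_n(p)s_{n+1}(x)c_n(r)s_{n+1}(\tilde x)$ can be rewritten so as to begin with $s_{n+1}$.
Let $\Delta_n(p,r,x,\tilde x)$ be the label of this initial letter.
Thus $\Delta_0=\kappa(p_0,x,r_0,\tilde x)$.

\begin{lemma}\label{bd pair lemma}
For $0\leq j<n$ we have
\begin{align}
\Delta_n(\Psi_j(a)p,r,x,\tilde x)=\Delta_n(p,\Phi_j(a)r,x,\tilde x).
\label{bd adjoint}
\end{align}
For $n\geq1$, let $p^\flat,r^\flat\in P_{n-1}$ be obtained by deleting the entries $\pm n$.
Then
\begin{align}
\begin{split}
&\Delta_n=\gamma(p_n,o,z),\qquad z=\Delta_{n-1}(p^\flat,r^\flat,\bar x,t),\\
&(\bar p,\bar x,o)=\R(p_{-n},x,r_n),\qquad t=\gamma(\bar p,r_{-n},\tilde x).
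\end{split}
\label{bd rec}
\end{align}
\end{lemma}
\begin{proof}
In the reduced word $c_n(p)s_j(a)s_{n+1}(x)c_n(r)s_{n+1}(\tilde x)$, move $s_j(a)$ to the left end or to the right end.
Since $s_j$ commutes with $s_{n+1}$, Lemma \ref{coh lemma} gives (\ref{bd adjoint}).

For (\ref{bd rec}), write $c_n=s_nc_{n-1}s_n$ and apply a move to $s_n(p_{-n})s_{n+1}(x)s_n(r_n)$.
The word defining $\Delta_n$ becomes
\[
s_n(p_n)s_{n+1}(o)\;c_{n-1}(p^\flat)s_n(\bar x)c_{n-1}(r^\flat)\;s_{n+1}(\bar p)s_n(r_{-n})s_{n+1}(\tilde x).
\]
The last three letters turn into a word beginning with $s_n(t)$.
Next, the subword $c_{n-1}s_nc_{n-1}s_n$ turns into a word beginning with $s_n(z)$.
A final move on $s_n(p_n)s_{n+1}(o)s_n(z)$ gives the claim.
\end{proof}

\begin{theorem}\label{bd thm}
Let $\R$ be a nondegenerate, involutive and symmetric tetrahedron map, and let $\J$ be a nondegenerate 3D reflection map.
For every $N\geq3$ there are invertible matrices $K(y)$ and $L_1(x),\dots,L_{N-1}(x)$ of size at most $(d+1)(2(N+1)d+\dim Y)$, rational in $y$ and $x$, with the following properties.
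\begin{enumerate}[\rm(1)]
\item The $L_j$ form a strong Lax representation of $\R$, and $K(y)$ commutes with $L_j(x)$ for $j\geq2$.
\item The local reflection equation holds:
\begin{align}
K(y_1)L_1(x_2)K(y_3)L_1(x_4)=L_1(x_4')K(y_3')L_1(x_2')K(y_1').
\label{lre}
\end{align}
For general $(y_1,x_2,y_3,x_4)$, it has only finitely many solutions $(y_1',x_2',y_3',x_4')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $n=N+1$.
Define Killing fields on $P_n$ by (\ref{killing}), with $\Delta_n$ in place of $\Gamma_n$.
By (\ref{bd adjoint}), the proof of Lemma \ref{killing lemma}\,(2),(3) applies without change.
So these fields are stable under $\Phi_j(a)^*$ and include $(d\Phi_j(a))^{-1}\partial_u\Phi_j(a)$.
Let $U$ be the space of their components $\xi^n$ along $r_n$.

\textit{Step 1: the matrices.}
In (\ref{bd rec}), $o$ and $z$ do not depend on $p_n$.
The point $(p_n,o,z)$ is general in $X^3$, as its entries are labels of one word.
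Multiply the Killing equation by $\gamma_3^{-1}$ and differentiate in $p_n$, as in Lemma \ref{key lemma}.
We obtain
\[
\gamma_3^{-1}\Omega\bigl(u,d_ro(\xi)\bigr)=\partial_u\bigl(\gamma_3^{-1}d_p\Delta_n(\xi^\vee)\bigr),\qquad d_ro(\xi)=\gamma_3(p_{-n},x,r_n)\,\xi^n .
\]
Thus $\xi^n$ is determined by $\xi^\vee(p)$ and $\partial_{p_n}\xi^\vee(p)$ at one general $p$, and
\[
\dim U\leq(d+1)\dim P_n.
\]
For $j\leq n-2$, the map $\Phi_j$ neither changes nor involves $r_n$.
We may therefore put $K(y)w=w\circ\Phi_0(y)$ and $L_j(x)w=w\circ\Phi_j(x)$ for $w\in U$.
These matrices are invertible and rational.
They satisfy the reversed relations (\ref{moves}), which are the same relations.

\textit{Step 2: coordinates in $U$.}
Let $\mathfrak t\subset\g_1$ consist of the fields $\zeta(r_n,r_{n-1})$ that occur as the first two components of a Killing field on $P_n$.
Recall that $\Phi_{n-1}(a)$ acts on $(r_n,r_{n-1})$ by $\phi(a)$.
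So for general $a$, the space $\mathfrak t$ is stable under $\phi(a)^*$ and contains $\xi_{a,u}$.
Being finite dimensional, it contains $\eta_{a,u}$.
Hence, for general $a_0$, the space $U$ contains the functions (\ref{sep fn}) in the variables $r_n,r_{n-1},\dots,r_1$.

Let $g$ be a product of maps $\Phi_j$ with $j\leq n-2$.
By Lemma \ref{sep lemma}, a variation of its parameters that annihilates the corresponding matrix also annihilates the components $g^1,\dots,g^{n-1}$ of $g$ along $r_1,\dots,r_{n-1}$.
The argument of Theorem \ref{finite thm} now proves (1).

\textit{Step 3: finiteness in {\rm(2)}.}
Take $g=\Phi_0(y)\Phi_1(p_1)\Phi_0(p_0)\Phi_1(p_{-1})$.
Since $\J$ is birational, it suffices to show that a vector $(\delta y,\delta p)$ annihilating $g^1$ and $g^2$ is zero.
By the definition of $\Delta_1$, we have $g^2=\Delta_1(p,(r_1,r_0,r_{-1}),x,\tilde x)$ with $x=r_2$ and $\tilde x=r_{-2}$.
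So (\ref{bd rec}) gives
\begin{align}
\gamma_1\delta p_1+\gamma_2\delta o+\gamma_3\bigl(\kappa_1\delta p_0+\kappa_2\delta\bar x+\kappa_4\,\gamma_1(\bar p,r_{-1},\tilde x)\,\delta\bar p\bigr)=0.
\label{bd var}
\end{align}
Here the other derivatives of $\gamma$ are taken at $(p_1,o,z)$, and those of $\kappa$ at $(p_0,\bar x,r_0,t)$.
For fixed $p$, we use $(o,\bar x,r_0,r_{-1},t)$ as local coordinates.
Only the factor $\gamma_1(\bar p,r_{-1},\tilde x)$ in (\ref{bd var}) then depends on $r_{-1}$.
Differentiating in $r_{-1}$ gives $\Omega(\delta\bar p,\cdot)=0$, so $\delta\bar p=0$.
As $\partial a'/\partial a$ is invertible, $\delta p_{-1}=0$, and hence $\delta o=\delta\bar x=0$.

Now (\ref{bd var}) says that $\kappa_1\delta p_0=-(\gamma_3^{-1}\gamma_1)(p_1,o,z)\delta p_1$.
The right side does not change when $(\bar x,r_0)$ varies at fixed $o$ and $z$.
By the nondegeneracy of $\J$, $\delta p_0=0$, and then $\delta p_1=0$.
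Finally, $g^1$ is $\kappa(y,\cdot,\cdot,\cdot)$ composed with a dominant map that is not varied.
So $\kappa_1\delta y$ vanishes identically, and $\delta y=0$.
\end{proof}

\section{Examples}\label{sec 4}
\subsection{Transition map and electrical solution}\label{sec 41}
For a constant $\mu$, consider the tetrahedron map \cite{Ser98,KKS98}
\begin{align}
\R(a,b,c)=\Bigl(\frac{ab}{b'},\,b',\,\frac{bc}{b'}\Bigr),\qquad b'=a+c+\mu abc.
\label{ele}
\end{align}
For $\mu=0$ this is Lusztig's transition map.
In the coordinate $\tau=1/c$ we have
\[
\tau'=\frac ab\,\tau+\frac1b+\mu a,\qquad \frac{\partial\tau'}{\partial a}=\frac{\tau'-b^{-1}}{a},\qquad\Omega=\frac1{ab^2}.
\]
Together with the symmetry of $\R$, this shows that $\R$ is nondegenerate.

Our construction starts from $\eta^0(r_0,r_1)=-r_0(r_1^{-1}+\mu r_0)$.
Its translates are combinations of the functions $r_0f_k$, where $f_k=(r_1\cdots r_k)^{-1}$, $f_0=1$ and $f_{-1}=r_0$.
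For $j\geq1$ one finds
\[
f_j\circ\phi_j(a)=f_j+a(f_{j+1}+\mu f_{j-1}),\qquad f_k\circ\phi_j(a)=f_k\quad(k\neq j).
\]
This is the form (\ref{block}) with $m=1$.
For $\mu\neq0$ it is the discrete Moutard equation, and for $\mu=0$ it gives the Chevalley generators of the unitriangular group.

\subsection{Multi-component solutions}\label{sec 42}
Products of nondegenerate maps are nondegenerate.
This covers the two-component solution associated with the discrete modified KP equation \cite{KNPT19}, \cite[Section 3.4]{Yon21}: in the coordinates $(x,xy)$, it is the product of two copies of (\ref{ele}) with $\mu=0$.

For a noncommutative example, let $X$ be the space of $k\times k$ matrices and put
\[
\R(a,b,c)=\bigl(ba(a+c)^{-1},\ a+c,\ bc(a+c)^{-1}\bigr).
\]
This is the transition map for block unitriangular matrices; see \cite{KR22} for maps of this kind.
With $\tau=c^{-1}$ we have $\tau'=(a\tau+1)b^{-1}$ and $a'=b-c'$.
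Hence both diagonal blocks in Definition \ref{nd def} are invertible, and
\[
\Omega(u,v)=u\,a^{-1}b^{-1}v\,b^{-1}.
\]
So $\R$ is nondegenerate, with $d=k^2$.

\subsection{3D reflection maps}
Let $\R$ be involutive and symmetric.
Its \textit{boundarization} $\J$ \cite{Yon21} is obtained by restricting $\R_{245}\R_{135}\R_{126}\R_{346}$ to the points $(x_1,x_2,x_2,x_3,x_4,x_4)$.
For boundarizable $\R$, it is an involutive solution to (\ref{tre}) with $Y=X$.

\begin{proposition}
If $\R$ is nondegenerate, then so is its boundarization.
\end{proposition}
\begin{proof}
Write $a'=\alpha(a,b,c)$ and $e=\gamma(x_2,x_3,x_4)$.
The first and last components of $\J$ are
\[
x_1'=\alpha\bigl(\alpha(x_1,x_2,e),\alpha(x_2,x_3,x_4),x_4\bigr),\qquad x_4'=\gamma(x_1,x_2,e).
\]
Since $\alpha_1$ and $\gamma_3$ are invertible, each triple of arguments here is a general point of $X^3$.
So $\partial x_1'/\partial x_1$ and $\partial x_4'/\partial x_4$ are invertible.
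The differential of $\kappa_1u$ in $x_2$, at fixed $x_1$ and $x_4'$, is $\Omega(u,\cdot)$, which is nonzero for $u\neq0$.
\end{proof}

Thus Theorem \ref{bd thm} applies to all the birational 3D reflection maps in \cite{Yon21}.
It also applies to the transition map of type $C$ \cite{KO12}, whose bulk map is (\ref{ele}) with $\mu=0$ but which is not its boundarization.
For this map,
\[
\frac1{y_1'}=\frac{x_4}{x_2y_1}+\frac{x_2+x_4}{x_2y_3},\qquad
\frac1{x_4'}=\frac{(y_1+y_3)^2}{x_2y_3^2}+\frac{y_1^2}{y_3^2x_4}.
\]
The $y_1$-derivative of $1/x_4'$ equals $2/(y_1x_4')-2(y_1+y_3)/(x_2y_1y_3)$.
It depends on $x_2$ at fixed $x_4'$, so the map is nondegenerate.

\appendix
\section{Proof of Lemma \ref{normal lemma}}\label{app}
The subspace $V$ is clearly stable under $S^{\pm1}$ and $\Lambda_j(a)^{\pm1}$.

\textit{Step 1: the twist on quotients.}
Let $\cZ_k$ be the algebra of endomorphisms of $M/M_k$ that preserve the filtration and commute with all $\Lambda_i(a)$, $i>k$.
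By (M3), $Q_{k+1}$ generates $M/M_k$ under these $\Lambda_i(a)$.
So an element of $\cZ_k$ is determined by its action on $Q_{k+1}$, and $\dim\cZ_k\leq m^2$.
Its actions on $Q_{k+1}$ and $Q_{k+2}$ are conjugate by $\Lambda_{k+1}(a)$.
Hence the natural map $\cZ_k\to\cZ_{k+1}$ is injective.
Conjugation by $S$ shows that all $\cZ_k$ have the same dimension, so this map is bijective.

We identify all $\cZ_k$ with one algebra $\cZ$, on which $S$ induces an automorphism $\theta$.
For $k>j$, the operator $\Lambda_j(a)$ acts on $M/M_k$ as an element $Z_j(a)\in\cZ$ independent of $k$, and $\theta Z_j(a)=Z_{j+1}(a)$.
Every element of $\cZ$ commutes with $\Lambda_j(a)$ on $M/M_{j-1}$, hence with $Z_j(a)$ on $M/M_{j+1}$.
So $Z_j(a)$ is central in $\cZ$.

\textit{Step 2: the twist on $V$.}
Choose a polynomial $f$ with $f(\theta)=0$, $f(1)=0$ and $f(0)\neq0$.
For any $l$ and $k$, we can write $t^l\equiv\sum_{i<k}\epsilon_it^i$ modulo $f$ in $\mathbb C[t^{\pm1}]$.
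Then $Z_l(b)=\sum_i\epsilon_iZ_i(b)$ in $\cZ$, and $\sum_i\epsilon_i=1$.
For $v\in V$ we define
\begin{align}
Z_l(b)v=\sum_{i<k}\epsilon_i\Lambda_i(b)v\qquad(k\ll0).
\label{Z def}
\end{align}
If $v\in C$, the right side is $v$.
If $v=(\Lambda_j(a)-1)v'$ and $k<j$, then by (M2) it equals
\begin{align}
(\Lambda_j(a)-1)\,Z_l(b)v'.
\label{Z formula}
\end{align}
Here $Z_l(b)v'$ is computed in $M/M_{j-1}$, on which $\Lambda_j(a)-1$ is well defined.
So (\ref{Z def}) does not depend on the choices once $k$ is small enough.

By (\ref{Z formula}), the algebra generated by these operators is a quotient of a commutative subalgebra of $\cZ\times\mathbb C$.
By (\ref{Z def}), they commute with every $\Lambda_j(a)$, preserve every $V\cap M_k$, and satisfy $SZ_l(b)=Z_{l+1}(b)S$.
It also shows that
\begin{align}
(\Lambda_j(a)-Z_j(a))V\subset M_{j+1}.
\label{upper}
\end{align}

\textit{Step 3: an opposite filtration.}
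Put
\[
V^k=\{v\in V\mid \Lambda_l(b)v=Z_l(b)v\ \text{ for all } l<k \text{ and } b\}.
\]
These spaces decrease with $k$, contain $C$, are stable under the twist, and satisfy $SV^k=V^{k+1}$.
By (M2) and (\ref{Z formula}),
\begin{align}
(\Lambda_j(a)-1)M\subset V^{j-1},
\label{lower}
\end{align}
so $V=\bigcup_kV^k$.
We need two more facts.

First, $V^k\cap M_{k-1}=C$.
Indeed, suppose that $v\in V^k$ lies in $M_l\setminus M_{l-1}$ with $l<k$.
Then $\Lambda_l(b)v\notin M_l$ by (M3), whereas $Z_l(b)v\in M_l$, which is a contradiction.

Second, $V^{k-2}\cap M_k$ maps onto $Q_k$.
Indeed, it contains $(\Lambda_{k-1}(a)-1)M_{k-1}$ by (\ref{lower}), and this space maps onto $Q_k$ by (M3).
In particular $V+M_k=M$ for every $k$.

\textit{Step 4: the decomposition.}
For $e=0,1,2$, choose $E^{(e)}\subset V^{-e}\cap M_0$ so that $E^{(0)}\oplus\dots\oplus E^{(e)}$ maps isomorphically onto the image of $V^{-e}\cap M_0$ in $Q_0$.
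For $e=2$ this image is all of $Q_0$.
Put $E^{(e)}_l=S^lE^{(e)}\subset V^{l-e}\cap M_l$.
Given an element of $V^k\cap M_n$, subtract its leading terms in $Q_n,Q_{n-1},\dots,Q_k$ in turn.
What remains lies in $V^k\cap M_{k-1}=C$.
Therefore
\[
V^k\cap M_n=C\oplus\bigoplus_{k+e\leq l\leq n}E^{(e)}_l .
\]
Now set $I_k=E^{(0)}_k\oplus E^{(1)}_{k+1}\oplus E^{(2)}_{k+1}$.
Then $V=C\oplus\bigoplus_kI_k$, $\dim I_k=m$, and (D1) holds.
Moreover,
\[
V_{\leq k-1}\subset V\cap M_k\subset V_{\leq k},\qquad V_{\geq k+1}\subset V^k\subset V_{\geq k}.
\]
With these inclusions, (D2) follows from (M3) and (\ref{lower}), and (D3) follows from the definition of $V^{j+1}$ and (\ref{upper}).
Finally, the twist maps $I_k$ into $V^{k-1}\cap M_{k+1}\subset V_{\geq k-1}\cap V_{\leq k+1}$.
Together with Step 2, this proves (D4).
\qed

\begin{thebibliography}{KNPT19}
\bibitem[ABS12]{ABS12} V.~E.~Adler, A.~I.~Bobenko and Yu.~B.~Suris, \textit{Classification of integrable discrete equations of octahedron type}, Int. Math. Res. Not. (2012), 1822--1889.
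\bibitem[BaS02]{BS02b} A.~A.~Baranov and H.~Strade, \textit{Finitary Lie algebras}, J. Algebra \textbf{254} (2002), 173--211.
\bibitem[BoS02]{BS02} A.~I.~Bobenko and Yu.~B.~Suris, \textit{Integrable systems on quad-graphs}, Int. Math. Res. Not. (2002), 573--611.
\bibitem[DM15]{DM15} A.~Dimakis and F.~M\"uller-Hoissen, \textit{Simplex and polygon equations}, SIGMA \textbf{11} (2015), 042.
\bibitem[Dri92]{Dri92} V.~G.~Drinfeld, \textit{On some unsolved problems in quantum group theory}, Lecture Notes in Math. \textbf{1510} (1992), 1--8.
\bibitem[GGM15]{GGM15} S.~Gaussent, Y.~Guiraud and P.~Malbos, \textit{Coherent presentations of Artin monoids}, Compos. Math. \textbf{151} (2015), 957--998.
\bibitem[IK97]{IK97} A.~P.~Isaev and P.~P.~Kulish, \textit{Tetrahedron reflection equations}, Mod. Phys. Lett. A \textbf{12} (1997), 427--437.
\bibitem[IKR23]{IKR23} S.~Igonin and S.~Konstantinou-Rizos, \textit{Local Yang--Baxter correspondences and set-theoretical solutions to the Zamolodchikov tetrahedron equation}, J. Phys. A \textbf{56} (2023), 275202.
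\bibitem[KKS98]{KKS98} R.~M.~Kashaev, I.~G.~Korepanov and S.~M.~Sergeev, \textit{Functional tetrahedron equation}, Theor. Math. Phys. \textbf{117} (1998), 1402--1413.
\bibitem[KNPT19]{KNPT19} P.~Kassotakis, M.~Nieszporski, V.~Papageorgiou and A.~Tongas, \textit{Tetrahedron maps and symmetries of three dimensional integrable discrete equations}, J. Math. Phys. \textbf{60} (2019), 123503.
\bibitem[KO12]{KO12} A.~Kuniba and M.~Okado, \textit{Tetrahedron and 3D reflection equations from quantized algebra of functions}, J. Phys. A \textbf{45} (2012), 465206.
\bibitem[KO13]{KO13} A.~Kuniba and M.~Okado, \textit{A solution of the 3D reflection equation from quantized algebra of functions of type B}, arXiv:1210.6430.
\bibitem[Kor95]{Kor95} I.~G.~Korepanov, \textit{Algebraic integrable dynamical systems, 2+1-dimensional models in wholly discrete space-time, and inhomogeneous models in 2-dimensional statistical physics}, arXiv:solv-int/9506003.
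\bibitem[KR22]{KR22} S.~Konstantinou-Rizos, \textit{Noncommutative solutions to Zamolodchikov's tetrahedron equation and matrix six-factorisation problems}, arXiv:2202.10491.
\bibitem[Lus94]{Lus94} G.~Lusztig, \textit{Total positivity in reductive groups}, Progr. Math. \textbf{123} (1994), 531--568.
\bibitem[MN89]{MN89} J.-M.~Maillet and F.~W.~Nijhoff, \textit{Integrability for multidimensional lattice models}, Phys. Lett. B \textbf{224} (1989), 389--396.
\bibitem[Nij02]{Nij02} F.~W.~Nijhoff, \textit{Lax pair for the Adler (lattice Krichever--Novikov) system}, Phys. Lett. A \textbf{297} (2002), 49--58.
\bibitem[PS15]{PS15} M.~Petrera and Yu.~B.~Suris, \textit{On the classification of multidimensionally consistent 3D maps}, arXiv:1509.03129.
\bibitem[Ser98]{Ser98} S.~M.~Sergeev, \textit{Solutions of the functional tetrahedron equation connected with the local Yang--Baxter equation for the ferro-electric condition}, Lett. Math. Phys. \textbf{45} (1998), 113--119.
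\bibitem[SV03]{SV03} Yu.~B.~Suris and A.~P.~Veselov, \textit{Lax matrices for Yang--Baxter maps}, arXiv:math/0304122.
\bibitem[Tit81]{Tit81} J.~Tits, \textit{A local approach to buildings}, in: The Geometric Vein, Springer (1981), 519--547.
\bibitem[TW07]{TW07} S.~P.~Tsarev and T.~Wolf, \textit{Classification of 3-dimensional integrable scalar discrete equations}, arXiv:0706.2464.
\bibitem[Ves07]{Ves07} A.~P.~Veselov, \textit{Yang--Baxter maps: dynamical point of view}, MSJ Memoirs \textbf{17} (2007), 145--167.
\bibitem[Yon21]{Yon21} A.~Yoneyama, \textit{Boundary from bulk integrability in three dimensions: 3D reflection maps from tetrahedron maps}, arXiv:2103.01105.
\bibitem[Zam80]{Zam80} A.~B.~Zamolodchikov, \textit{Tetrahedra equations and integrable systems in three-dimensional space}, Sov. Phys. JETP \textbf{52} (1980), 325--336.
\end{thebibliography}
\end{document}
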